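\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\Bin{{\mathrm{Bin}}}
\def\T{{\mathbb T}}

\begin{document}

\title{Smallest percolating sets in random graphs and graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic size of the smallest percolating set for $r$-neighbour bootstrap percolation in a random graph of large average degree $d$, and show that the greedy algorithm attains it. We then prove that no $d$-regular graph of girth at least $25\log^* d$ needs asymptotically more. This gains a factor of order $\log d$ over a theorem of Coja-Oghlan, Feige, Krivelevich and Reichman under a much weaker girth condition, and the leading constant is best possible. We also obtain the correct power of $d$ for all graphs without $4$-cycles.
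\end{abstract}

\section{Introduction}
A bootstrap process on a graph describes an infection that never recedes, and that reaches a new site as soon as enough of its surroundings are infected. Such processes model magnets, fluids in porous media, and influence in social networks. The basic extremal question is how little must be infected at the start in order to infect everything.

In \emph{$r$-neighbour bootstrap percolation}~\cite{CLR}, a vertex becomes infected once $r$ of its neighbours are infected. The initially infected vertices are called \emph{seeds}. They \emph{percolate} if every vertex is eventually infected, and $m(G,r)$ is the least size of a percolating set in $G$. In \emph{$r$-bond bootstrap percolation}, edges are infected instead, and a vertex that meets $r$ infected edges infects all of its edges. The corresponding minimum $m_e(G,r)$ is the weak saturation number in $G$ of the star with $r+1$ leaves. A seed can be imitated by at most $r$ edges, so
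\begin{equation}\label{eq:bond}
m(G,r)\ge \frac{m_e(G,r)}{r}.
\end{equation}
Morrison and Noel~\cite{MN} computed $m_e$ for hypercubes and grids, and showed that \eqref{eq:bond} is asymptotically tight in the hypercube for fixed $r$. Hambardzumyan, Hatami and Qian~\cite{HHQ} gave a polynomial method that recovers these values and determines $m_e$ for tori.

These results rest on a product structure. In this paper we consider graphs with few short cycles, where no such structure is available. Coja-Oghlan, Feige, Krivelevich and Reichman~\cite{CFKR} proved that $m(G,r)=O(n/d^{r/(r-1)})$ for $d$-regular graphs on $n$ vertices with girth $\Omega(\log\log d)$. They also proved $m(G,2)=O(n\log d/d^2)$ when the girth is at least $7$, and when $G$ has a spectral gap and no $4$-cycles. For the random graph $G(n,p)$ with $d=np$, Feige, Krivelevich and Reichman~\cite{FKR} showed that $m(G,r)$ has order $n/(d^{r/(r-1)}\log d)$. Angel and Kolesnik~\cite{AK} improved the constant in their lower bound. Random regular graphs have been studied by non-rigorous methods in~\cite{GS}.

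Our aim is to settle the asymptotics both for random graphs and for the worst graphs of large girth. In both cases the answer is $(1+o(1))\theta n$, where
\begin{equation}\label{eq:theta}
\theta=\frac{(r-1)^3\,\big((r-1)!\big)^{1/(r-1)}}{r^2}\cdot\frac{1}{d^{r/(r-1)}\log d}.
\end{equation}
For $r=2$ this reads $\theta=1/(4d^2\log d)$. For $G(n,p)$ we show that both sides of \eqref{eq:bond} equal $(1+o(1))\theta n$, and that the greedy algorithm finds a percolating set of this size (Theorem~\ref{thm:gnp}). In particular the bound of~\cite{AK} is sharp. Our main result is that \emph{every} $d$-regular graph of girth at least $25\log^*d$ has a percolating set of size at most $(1+o(1))\theta n$, and that no girth condition allows a smaller constant (Theorem~\ref{thm:girth}). With girth $61$ we lose only a factor $O(\log\log d)$, and with no $4$-cycles only a factor $O(\log^2d)$ (Theorem~\ref{thm:c4}).

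The idea of infecting a whole connected set of vertices that each have $r-1$ infected neighbours is taken from~\cite{FKR}. To reach the right constant, we make each seed infect many such sets at once. Our lower bound extends the large deviation argument of~\cite{AK} to the bond process and to regular graphs. Analysing a local algorithm on a tree is a standard approach to graphs of large girth~\cite{LW}. We measure the algorithm by the number of vertices it reads, as is done for sublinear algorithms~\cite{NO}, and this is what keeps the girth small.

\subsection{Notation}
The integer $r\ge2$ is fixed, logarithms are natural, and $\log^*$ is the iterated logarithm. Asymptotic notation refers to $d\to\infty$, and constants may depend on $r$ and on a fixed $\eps\in(0,1/2)$. We write ``whp'' for ``with probability tending to $1$''. Put
$$\omega=\Big(\frac{d}{(r-1)!}\Big)^{1/(r-1)},\qquad \rho=\frac1{d\omega}=\frac{\omega^{-r}}{(r-1)!},\qquad I(\lambda)=\lambda-1-\log\lambda .$$
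The function $I$ decreases on $(0,1]$, and
\begin{equation}\label{eq:integral}
\int_0^1 I(x^{r-1})\,dx=\frac{(r-1)^2}{r},\qquad \theta=(1+o(1))\frac{(r-1)^2}{r}\cdot\frac{\rho}{r\log\omega}.
\end{equation}

\section{Cascades and Bootstrap Percolation}
The following notions are used throughout.

\begin{definition}
The \emph{closure} $[A]$ of a set $A$ is the set of vertices that are eventually infected from $A$, and $A$ is \emph{closed} if $[A]=A$. The \emph{cascade} of a vertex $v\notin A$ is $[A\cup\{v\}]\setminus A$. The \emph{greedy algorithm} starts with $A=\emptyset$. While some vertex is not in $A$, it takes as a seed a vertex with a largest cascade, and adds this cascade to $A$. A \emph{fuse} over $A$ is a connected set, disjoint from $A$, in which every vertex has at least $r-1$ neighbours in $A$.
\end{definition}

A seed adjacent to $J$ disjoint fuses of size $L$ infects all their $JL$ vertices. Suppose that $A$ has density $x\rho$ with $x\le1$. The vertices with $r-1$ neighbours in $A$ should then induce a graph of average degree about $x^{r-1}$. So a vertex should have a cascade of size $s$ with probability about $e^{-sI(x^{r-1})}$, and we can afford to ask for a probability slightly larger than $\rho$. This suggests the following parameters. Let $L=\lceil(\log\log d)^2\rceil$, and for $x>0$ let
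$$\lambda=\min\{x,1\}^{r-1},\qquad \varphi(x)=I(\lambda)+\eps,\qquad s(x)=\frac{(1-\eps)r\log\omega}{\varphi(x)},$$
$$J=\lfloor s(x)/L\rfloor,\qquad \mu=e^{-(I(\lambda)+\eps/2)L}.$$

\begin{lemma}\label{lem:bin}
Uniformly for $x\ge\log^{-2}d$, we have $JL=(1-o(1))s(x)$ and $\mu=\omega^{-o(1)}$. Moreover, if $N\ge\sqrt\omega$ and $Nq\ge\mu$, then
$$\Pr[\Bin(N,q)\ge J]\ge e^{-2}\omega^{-(1-\eps)r}.$$
\end{lemma}
\begin{proof}
The first two claims hold because $\varphi(x)L=O((\log\log d)^3)$. For the last one we may take $q=\mu/N$. The probability is at least $\binom NJq^J(1-q)^N\ge e^{-2}(\mu/J)^J$. Since $J=O(\log d)$, we have $\log J\le\eps L/2$. Hence $(\mu/J)^J\ge e^{-\varphi(x)LJ}\ge\omega^{-(1-\eps)r}$.
\end{proof}

As a first illustration, we show that cascades give the right power of $d$ as soon as $4$-cycles are excluded.

\begin{theorem}\label{thm:c4}
Every graph $G$ with $n$ vertices, minimum degree at least $d$ and no $4$-cycle satisfies $m(G,r)=O(n\log d/d^{r/(r-1)})$.
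\end{theorem}
\begin{proof}
We may assume that $d$ is large. First let $r=2$, and run the greedy algorithm. After each step, every healthy vertex has at most one infected neighbour. Let $C_i$ be the cascade of step $i$, and let $W_i$ be the set of neighbours of $C_i$ that are healthy after this step. The sets $W_i$ are disjoint.

Fix $k\le d^2/4$, and call step $i$ \emph{small} if $|C_i|\le k$. A graph with $c$ vertices and no $4$-cycle has average degree at most $\sqrt c+1/2$. So a small step has $|W_i|\ge|C_i|(d-1-d/2-1/2)\ge|C_i|d/3$.

We count the pairs $(w,y)$ such that $w\in W_i$ for a small step $i$, and $y$ is a neighbour of $w$ that is healthy after step $i$. Each such $w$ is in at least $d-1$ pairs. Now fix $y$, and let $i$ be the last small step after which $y$ is healthy. As there is no $4$-cycle, $y$ has at most $k$ neighbours in $W_i$. Consider its neighbours in the earlier sets $W_{i'}$ at the start of step $i$. At most one of them is infected. The others lie in the cascade of $y$, so there are at most $k-1$ of them. Thus $y$ is in at most $2k$ pairs, and the small cascades have total size at most $6kn/(d(d-1))$.

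It follows that $O(n/d^2)$ steps have $k/2<|C_i|\le k$. At most $8n/d^2$ steps have $|C_i|>d^2/8$. Summing over the powers $k$ of $2$ proves the case $r=2$.

Now let $r\ge3$ and $D=d^{1/(r-1)}$. For each vertex $v$ fix a set $N(v)$ of $d$ neighbours. Put each vertex in a set $S$ independently with probability $1/(dD)$, and let $U=\{u:|N(u)\cap S|\ge r-2\}$. Each vertex lies in $U$ with probability $\Theta(D/d)$. For fixed $v$, the sets $N(u)\setminus\{v\}$ with $u\in N(v)$ are disjoint. By Chernoff's bound there is a constant $c>0$ such that $v$ has fewer than $cD$ neighbours in $U$ with probability at most $e^{-cD}$. Let $S'$ be the set of these exceptional vertices, and let $A=[S\cup S']$.

The graph $G[U\setminus A]$ has minimum degree at least $cD-r$, and each of its vertices has $r-2$ neighbours in $A$. By the case $r=2$, a further $O(|U|\log D/D^2)$ seeds infect all of $U$, and then all of $G$. The expected number of seeds is $O(n\log d/(dD))$.
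\end{proof}

\section{Random Graphs}
In this section $p=d/n$ and $t_c=\rho n$, so that $t_cp=1/\omega$ and $n=(r-1)!\,\omega^rt_c$. For $G(n,p)$ we assume that
\begin{equation}\label{eq:range}
d\to\infty\qquad\text{and}\qquad \theta n/\log\log d\to\infty .
\end{equation}
This includes the range considered in~\cite{FKR}. We begin with the upper bound. The point is that a good seed exists for every set $A$ simultaneously.

\begin{proposition}\label{prop:upper}
Assume \eqref{eq:range}. Then whp the greedy algorithm uses at most $(1+o(1))\theta n$ seeds in $G(n,p)$.
\end{proposition}
\begin{proof}
We claim that whp every set $A$, of size $xt_c$ say, satisfies the following.
\begin{enumerate}
\item[(i)] If $\eps/\log d\le x\le2$, then some cascade has size at least $JL$.
\item[(ii)] If $2\le x\le\log^2d$, then some cascade has size at least $\log^4d$.
\item[(iii)] If $x\ge\log^2d$ and $A$ is closed, then $|A|\ge n-n/d^3$.
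\end{enumerate}
There are $\exp(O(t_c\log^3d))$ sets in (i) and (ii). So it suffices to show that a fixed one fails with probability at most $\exp(-\Omega(t_c\omega^\eps))$.

Expose the edges at $A$, and let $\zeta=\eps/10$. A vertex outside $A$ has at least $r-1$ neighbours in $A$ with probability at least $(1-o(1))\min\{x,2\}^{r-1}/d$. Note that $\lambda/p=t_c\omega^{1-o(1)}$. Outside an event of probability $\exp(-\Omega(\lambda/p))$, we can therefore choose a set $B$ of such vertices, of size $\lceil(1-\zeta)\lambda/p\rceil$ in case (i) and $\lceil3/(2p)\rceil$ in case (ii).

We look for fuses in $B$ by repeated trials with parameters $\nu$ and $\ell$. A trial takes $N=\lfloor\nu/p\rfloor$ unused vertices of $B$ and runs a breadth-first search among them from one vertex. It stops, and succeeds, when it has reached $\ell$ vertices. Whether or not it succeeds, the vertices reached are declared used, so that the pairs of unused vertices remain unexposed. For $\omega^{-o(1)}\le\nu\le1$ and $\ell\le\log^5d$, Cayley's formula and Stirling's formula show that a trial succeeds with probability at least
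$$\binom{N-1}{\ell-1}\ell^{\ell-2}p^{\ell-1}(1-p)^{\ell N}\ge\frac{e^{-I(\nu)\ell}}{3\ell^{3/2}} .$$

In case (ii), make $\lfloor1/(2p\ell)\rfloor$ trials with $\nu=1$ and $\ell=\lceil\log^4d\rceil$. They all fail with probability at most $\exp(-t_c\omega^{1-o(1)})$. If one succeeds, then any vertex of the resulting fuse has a cascade of size at least $\ell$.

In case (i), make $\lfloor\zeta\lambda/(pL)\rfloor$ trials with $\nu=(1-2\zeta)\lambda$ and $\ell=L$. We have $I(\nu)\le I(\lambda)+3\zeta$ and $\log(L/\lambda)=o(L)$, so the expected number of successes is at least $2\mu/p$. Outside an event of probability $\exp(-\Omega(\mu/p))$, where $\mu/p=t_c\omega^{1-o(1)}$, we obtain at least $\mu/p$ disjoint fuses of size $L$. By Lemma~\ref{lem:bin}, the vertices outside $A\cup B$ are independently adjacent to at least $J$ of these fuses, each with probability at least $e^{-2}\omega^{-(1-\eps)r}$. There are at least $n/2$ such vertices, so the probability that none succeeds is at most $\exp(-\Omega(t_c\omega^{\eps}))$.

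For (iii), first let $t_c\log^2d\le t\le n/\sqrt d$. There are $\exp(O(t\log d))$ sets of size $t$. Each is closed with probability at most $\exp(-\Omega(n\min\{1,tp\}^r))\le\exp(-\Omega(t\log^2d))$. Next let $t>n/\sqrt d$ and $u=n-t\ge n/d^3$. There are at most $(ed^3)^u$ sets of size $t$, and each is closed with probability at most $e^{-u\sqrt d/3}$. Summing over $t$ completes the proof of the claim.

It remains to count the steps of the algorithm. At most $\eps t_c/\log d+o(\theta n)$ steps start outside the range of (i). A step that starts in this range, at $|A|=t$, increases $|A|$ by at least $(1-o(1))s(t/t_c)$. The function $s$ is nondecreasing, its maximum is $s(1)=O(\log d)$, and in this range it is $\Omega(\log d/\log\log d)$. So $O(\log\log d)$ of these steps have $t<s(1)$. To each of the others assign the interval of length $(1-o(1))s(t/t_c)$ that starts at $t-s(1)$. These intervals are disjoint and lie in $[0,2t_c]$. The integral of $1/s(u/t_c)$ over each of them is at least $1-o(1)$. Hence the number of these steps is at most
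$$(1+o(1))\,t_c\int_0^2\frac{dx}{s(x)}=(1+o(1))\frac{t_c}{(1-\eps)r\log\omega}\Big(\frac{(r-1)^2}r+2\eps\Big).$$
As $\eps$ is arbitrary, the proposition follows from \eqref{eq:integral} and \eqref{eq:range}.
\end{proof}

We now complement this with a lower bound for the bond process. It uses the exploration of~\cite{ST,JLTV}.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:range}. Then whp $G=G(n,p)$ satisfies $m_e(G,r)\ge(1-\eps)r\theta n$. If $d$ is a sufficiently large constant and $g$ is fixed, then the same holds whp, as $n\to\infty$, for a uniformly random $d$-regular graph $G$ of girth at least $g$.
\end{proposition}
\begin{proof}
Let $k=\lfloor(1-\eps)r\theta n\rfloor$, let $K$ be a large constant, and put $h=\lfloor t_c/K\rfloor$ and $t=Kh$. Suppose that a set $F$ of at most $k$ edges percolates. Call a vertex \emph{active} once it meets $r$ infected edges, and list the active vertices in order of activation. At least $t$ vertices become active. Otherwise $G$ would have an independent set of size $n-t-k>n/2$, which is impossible in a regular graph and fails whp in $G(n,p)$.

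For an active vertex $v$, let $j(v)$ be the number of edges of $F$ at $v$ that do not lead to an earlier active vertex, capped at $r$. Put $j(v)=0$ for the other vertices. Then $\sum_v j(v)\le k$, and each active vertex $v$ has at least $r-j(v)$ earlier active neighbours.

Any function $j:V\to\{0,\ldots,r\}$ defines an exploration, in which a vertex $v$ is available once it has received $r-j(v)$ \emph{hits}. Each step explores the first available unexplored vertex, and gives a hit to each of its unexplored neighbours. For our function the exploration lasts at least $t$ steps. If we reset $j(v)$ to $0$ for the vertices that are not available after $t$ steps, then these steps do not change. So there is a function $j$ with $\sum_v j(v)\le k$ for which the following hold.
\begin{enumerate}
\item[(A)] Every $v$ with $j(v)>0$ has at least $r-j(v)$ hits after $t$ steps.
\item[(B)] For every $i\le K$, at least $ih-k$ vertices with $j(v)=0$ have at least $r$ hits after $ih$ steps.
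\end{enumerate}
Both conditions are preserved if we add dummy hits.

Fix $j$, and divide the steps into $K$ blocks of length $h$. In $G(n,p)$ we add dummy hits to the explored vertices, and to all vertices after the exploration has stopped. The numbers of hits received by the different vertices in the different blocks are then independent $\Bin(h,p)$ variables. In particular (A) and (B) are independent. Event (A) has probability at most $\prod_{v:j(v)>0}\omega^{j(v)-r}$. With $y=1/\log\omega$, the sum of these products over all admissible $j$ is at most
\begin{equation}\label{eq:entropy}
\Big(\frac\omega y\Big)^k\Big(1+\sum_{i=1}^r\omega^{i-r}\Big(\frac y\omega\Big)^i\Big)^n\le\Big(\frac\omega y\Big)^ke^{r!\,yt_c}=\exp\big(k\log\omega+o(t_c)\big).
\end{equation}

A vertex receives its $r$-th hit in block $i$ with probability $(1+o(1))h\ell_i/n$, where
$$\ell_i=\frac{i^r-(i-1)^r}{rK^{r-1}}\le\Big(\frac iK\Big)^{r-1}.$$
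Let $Z_i$ count the vertices with $j(v)=0$ for which this happens. The numbers $\beta_i=-\log\ell_i$ are nonnegative and decreasing. By partial summation, (B) implies $\sum_i\beta_iZ_i\ge h\sum_i\beta_i-\beta_1k$. On the other hand, the expectation of $\exp(\sum_i\beta_iZ_i)$ is at most $\exp(h\sum_i(1-\ell_i)+o(t_c))$. Markov's inequality gives
\begin{equation}\label{eq:cost}
\Pr[\text{(B)}]\le\exp\Big(-h\sum_{i=1}^KI(\ell_i)+o(t_c)\Big)\le\exp\Big(-t_c\int_{1/K}^1I(x^{r-1})\,dx+o(t_c)\Big).
\end{equation}
By \eqref{eq:integral}, the product of \eqref{eq:entropy} and \eqref{eq:cost} is $\exp(-\Omega(t_c))$ when $K$ is large. This proves the first statement.

For regular graphs we use the configuration model. When a vertex is explored, we match its free half-edges one at a time, and each of them hits the vertex to which it is matched. We add uniformly random dummy hits, so that each of the $t$ steps makes exactly $d$ hits. Given the past, a hit lands on any particular vertex with probability at most $1/(n-2t)$. Replacing the hits by $dt$ independent uniform ones therefore costs a factor at most $(1-2t/n)^{-dt}=\exp(O(t_c/\omega))$ in our upper bounds.

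The resulting hit counts are independent Poisson variables of mean $hp$, conditioned on the total in each block being $dh$. This condition has probability at least $n^{-K}$. Estimates \eqref{eq:entropy} and \eqref{eq:cost} hold for the Poisson variables without change, so the failure probability is again $\exp(-\Omega(t_c))$. Finally, for fixed $d$ and $g$, the probability that the configuration model gives a simple graph of girth at least $g$ is bounded away from zero~\cite{Bol}.
\end{proof}

Combining the two propositions with \eqref{eq:bond} solves the problem for $G(n,p)$.

\begin{theorem}\label{thm:gnp}
Assume \eqref{eq:range}. Then whp $G=G(n,p)$ satisfies
$$m(G,r)=(1+o(1))\theta n\qquad\text{and}\qquad m_e(G,r)=(1+o(1))r\theta n,$$
and the greedy algorithm finds a percolating set of size $(1+o(1))\theta n$.
\end{theorem}

\section{Graphs of Large Girth}
In a fixed graph we cannot rely on the randomness of the edges. Instead we choose the seeds by a randomized rule on the infinite $d$-regular tree $\T$, and transfer this rule to $G$. The rule may look much further than the girth of $G$, provided that it reads few vertices.

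\begin{lemma}\label{lem:transfer}
Give the vertices of $\T$ independent identically distributed labels. Let $\mathcal E$ be an event that is invariant under the automorphisms fixing the root, and that can be decided by adaptively reading at most $Q$ labels. Let $G$ be a $d$-regular graph of girth at least $2h+1$, labelled independently from the same distribution. Pull its labels back by a covering map $\T\to G$ that sends the root to a given vertex. Then the probabilities of $\mathcal E$ for the two labellings of $\T$ differ by at most $Q^2(d-1)^{-h}$.
\end{lemma}
\begin{proof}
By invariance we may choose the covering map $f$ at random, by sending the children of each vertex to the available neighbours in a uniformly random order. For each $f$, the two runs of the decision procedure can be coupled to agree until they read two vertices with the same image. The set of vertices read under the independent labelling does not depend on $f$. So it suffices to show that $\Pr[f(a)=f(b)]\le(d-1)^{-h}$ for distinct $a,b\in\T$.

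This probability is $0$ unless $a$ and $b$ are at distance at least $2h+1$. In that case one of them, say $b$, is more than $h$ levels below their last common ancestor. Condition on $f$ along the path from the root to $a$, and along all but the last $h$ steps of the path from the root to $b$. The last $h$ steps are mapped to a uniform non-backtracking walk, and its $(d-1)^h$ possible endpoints are distinct.
\end{proof}

\subsection{Choosing seeds on the tree}
An \emph{arc} is an ordered pair $e=(u,v)$ of adjacent vertices of $\T$, and $u$ is its \emph{tail}. Its \emph{branch} is the component of $\T-v$ containing $u$, rooted at $u$. The arcs \emph{entering} $e$ are the $d-1$ arcs $(y,u)$ with $y\ne v$. Their branches are disjoint.

Fix $K\le2\log^*d$, and let $\gamma=1/\log d$. The label of a vertex consists of a colour in $\{0,\ldots,K+1\}$ and independent uniform numbers $U_*,U_0,\ldots,U_{K+1}\in[0,1]$. Each positive colour has probability $\gamma$. Vertices of colour $0$ are called \emph{ordinary}, so a vertex is ordinary with probability $1-o(1)$. All searches below treat children in the order of $U_*$, which makes their outcomes invariant under automorphisms. We only consider labellings in which the neighbours of each vertex have distinct values of $U_*$.

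An arc is \emph{typical} if each vertex of its branch within distance $\sqrt d$ of the tail has at least $(1-\gamma)\gamma d$ children of every positive colour. By Chernoff's bound, an arc is typical with probability at least $1-d^{-3}$.

\begin{definition}\label{def:stage}
A \emph{stage $j$ of level $x$} is an automorphism-invariant rule that declares some vertices to be seeds and some arcs to be \emph{certified}, with the following properties.
\begin{enumerate}
\item For every labelling, the tail of a certified arc is ordinary and lies in the closure of the seeds.
\item Whether an arc is certified is determined by the labels in its branch. This does not use the numbers $U_i$ with $i>j$. For a vertex of colour greater than $j$, it uses neither its numbers nor the labels of its descendants.
\item Each arc is certified with probability exactly $x\rho$.
\item The status of a vertex or an arc can be decided by reading at most $d^{5j}$ labels.
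\end{enumerate}
The \emph{cost} of the stage is the probability that a given vertex is a seed.
\end{definition}

Given a stage, call an arc \emph{ready} if its tail is ordinary and at least $r-1$ arcs entering it are certified. Call it \emph{open} if it is ready but not certified. The \emph{cluster} of an open arc consists of its tail and the clusters of the open arcs entering it.

A \emph{fuse for} an arc $(u,v)$ is a finite subtree $P\ni u$ of its branch, consisting of ordinary vertices, such that each $w\in P$ has at least $r-1$ children $y\notin P$ with $(y,w)$ certified. Every finite subtree of a cluster that contains the tail is a fuse. If a fuse has a child that is a non-ordinary seed, then the whole fuse lies in the closure of the seeds.

The next proposition is the main step of the proof.

\begin{proposition}\label{prop:round}
Let $1\le j\le K$, $\log^{-2}d\le x\le1$ and $x<x'\le3$. If $d$ is large, then any stage $j-1$ of level $x$ can be extended to a stage $j$ of level $x'$ at an additional cost of at most $(1+2\eps)(x'-x)\rho/s(x)$.
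\end{proposition}
\begin{proof}
Call an arc \emph{loaded} if it has a fuse of size $L$, and let $\pi$ be the probability of this. We first show that
\begin{equation}\label{eq:pi}
\pi\ge\mu/d .
\end{equation}
Let $q_\ell$ be the probability that an arc is open and has a cluster of size $\ell$. The arcs entering it are independent. Each is certified with probability $x\rho$, and open with probability at most $\binom d{r-1}(x\rho)^{r-1}\le\lambda/d$. Consider the event that the tail is ordinary, exactly $r-1$ entering arcs are certified, and exactly $k$ are open, with given cluster sizes. Summing these probabilities, and subtracting the probability that the arc itself is certified, we get for $\ell\le L$
$$dq_\ell\ge(1-o(1))\lambda e^{-\lambda}\sum_{k\ge0}\frac1{k!}\sum_{\ell_1+\cdots+\ell_k=\ell-1}\ \prod_{i=1}^k dq_{\ell_i}\ -\ \frac1\omega .$$
By Cayley's formula, the numbers $\tau_\ell=\ell^{\ell-1}/\ell!\ge1$ satisfy
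$$\tau_\ell=\sum_{k\ge0}\frac1{k!}\sum_{\ell_1+\cdots+\ell_k=\ell-1}\ \prod_{i=1}^k\tau_{\ell_i}.$$
Put $a=\lambda e^{-\lambda-\eps/4}$. Since $a^L=\omega^{-o(1)}$, induction gives $dq_\ell\ge a^\ell\tau_\ell$ for all $\ell\le L$. Thus $d\pi\ge dq_L\ge e^{-(I(\lambda)+\eps/4)L}/(3L^{3/2})\ge\mu$, which is \eqref{eq:pi}.

Next we describe a search that decides whether an arc is loaded. List the paths from the tail that are fuses and have at most $L$ vertices, in order of length. If at least $L+r$ ready arcs lead from children to the endpoint of such a path, then adding some of these children gives a fuse of size $L$, and we stop. Otherwise there are at most $(L+r)^L=d^{o(1)}$ such paths, and every fuse of size $L$ is a union of some of them. The search therefore asks for the status of at most $d^{2+o(1)}$ arcs. For a loaded arc $e$, let $P(e)$ be the fuse of size $L$ that it finds.

Let $\xi\in[0,1]$ be a number to be chosen. The new seeds are the vertices $z$ of colour $j$ such that $U_j(z)\le\xi$ and at least $J$ of the arcs $(w,z)$ are loaded. Call an arc $(z,w)$ \emph{willing} if $z$ has colour $j$, $U_j(z)\le\xi$, and at least $J-1$ arcs entering it are loaded. Call an arc $e$ \emph{reached} if it is loaded and $(z,w)$ is willing for some $w\in P(e)$ and some child $z$ of $w$.

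In this situation $P(e)$ is also a fuse for $(w,z)$, because $z$ is not ordinary and so is not the tail of a certified arc. Hence $z$ is a seed, and the tail of $e$ lies in the closure of the seeds.

The additional cost, and the probability that an arc with a tail of colour $j$ is willing, are respectively
$$\eta=\gamma\xi\Pr[\Bin(d,\pi)\ge J]\qquad\text{and}\qquad\sigma=\xi\Pr[\Bin(d-1,\pi)\ge J-1].$$
If $X\sim\Bin(d,\pi)$, then $J\Pr[X\ge J]\le\mathbb E[X1_{X\ge J}]=d\pi\Pr[\Bin(d-1,\pi)\ge J-1]$. Therefore
\begin{equation}\label{eq:share}
JL\eta\le\gamma dL\pi\sigma .
\end{equation}
For $\xi=1$, Lemma~\ref{lem:bin} and \eqref{eq:pi} show that the left side is at least $\gamma e^{-2}\omega^{-(1-\eps)r}$, which is much larger than $\rho$. So we can choose $\xi$ such that
$$\gamma dL\pi\sigma=(1+\eps)(x'-x)\rho .$$
The bound on the cost now follows from \eqref{eq:share} and Lemma~\ref{lem:bin}. Also $\gamma dL\sigma=O(1/(\omega\mu))=o(1)$.

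To estimate the probability that $e$ is reached, reveal the colour of its tail. Then reveal the labels of all vertices in its branch that are joined to the tail by a path with colours less than $j$, and the colours of their children. By property~2, this determines whether $e$ is certified, whether it is loaded, and the fuse $P(e)$.

With probability at least $\pi-x\rho-d^{-3}=(1-o(1))\pi$, the arc is loaded, is not certified, and $P(e)$ has at least $(1-\gamma)\gamma dL$ children of colour $j$. The numbers and the descendants of these children have not been revealed. So their arcs towards $P(e)$ are willing independently with probability $\sigma$. Consequently $e$ is certified or reached with probability at least
$$x\rho+(1-o(1))\pi\cdot\gamma dL\sigma\ge x'\rho .$$
In stage $j$ we certify the arcs that were certified or are reached, and whose tail has $U_j$ below a threshold. We choose the threshold so that the probability is exactly $x'\rho$.

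Properties 1--3 now hold. Deciding the status of an arc or a vertex takes $O(Ld^2)$ searches, and so at most $d^{4+o(1)}$ calls to stage $j-1$. This gives property~4.
\end{proof}

At level $3$ the clusters are supercritical, and we can finish in a bounded number of steps.

\begin{proposition}\label{prop:finish}
If $d$ is large, then to any stage $K$ of level $3$ we can add seeds, at cost $\rho/\log^2d$, so that the following holds. There is an invariant event of probability at least $1-d^{-3}$ which implies that the root lies in the closure of the seeds. Both this event and the event that the root is a seed can be decided by reading at most $d^{5K+8}$ labels.
\end{proposition}
\begin{proof}
The new seeds are the vertices of colour $K+1$ with $U_{K+1}\le\rho/\log d$. Let $f_i$ be the probability that a given arc is the last arc of a directed path of $i$ open arcs. An arc has an ordinary tail and exactly $r-1$ certified entering arcs with probability $(1-o(1))3^{r-1}/d$. Hence $f_1\ge1/d$. If $f_i\ge1/d$, then
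$$f_{i+1}\ge(1-o(1))\frac3d\,(1-e^{-1})-3\rho\ge\frac1d .$$
So with probability at least $1/d$, an arc is open and its cluster has at least $L'=\lfloor\sqrt\omega\rfloor$ vertices.

Say that such an arc has \emph{rank} $0$ if one of the first $L'$ vertices of its cluster, in breadth-first order, has a new seed as a child. For $i\ge1$, say that an arc has rank $i$ if at least $r$ arcs entering it have rank $i-1$. The tail of an arc of any rank lies in the closure of the seeds.

Let $p_i$ be the probability of having rank $i$. The clusters do not depend on the numbers $U_{K+1}$. Considering typical arcs, we get
$$dp_0=\Omega(\gamma dL'\rho/\log d)\ge\omega^{-2/3}.$$
Moreover $dp_{i+1}=\Omega(\omega^{r-1}\min\{1,dp_i\}^r)$. Hence $dp_1=\Omega(\omega^{-1/3})$, $dp_2\ge1$ and $p_3=\Omega(1)$. The required event is that at least $r$ arcs of rank $3$ point to the root, and it has probability $1-e^{-\Omega(d)}$. Rank $0$ can be decided with at most $d^3$ calls to the given stage, and the event involves at most $d^4$ arcs whose rank $0$ status is needed.
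\end{proof}

\subsection{The sharp bound}
We can now prove the main theorem.

\begin{theorem}\label{thm:girth}
Let $G$ be a $d$-regular graph with $n$ vertices.
\begin{enumerate}
\item If $G$ has girth at least $25\log^*d$, then $m(G,r)\le(1+o(1))\theta n$.
\item If $G$ has girth at least $61$, then $m(G,r)=O(\theta n\log\log d)$.
\end{enumerate}
Conversely, for every large $d$ there are $d$-regular graphs of arbitrarily large girth with $m(G,r)\ge m_e(G,r)/r\ge(1-o(1))\theta n$.
\end{theorem}
\begin{proof}
The last statement is Proposition~\ref{prop:lower}. For the upper bounds, suppose that we have a stage $K$ of level $3$ with cost $\eta$, and that $G$ has girth at least $20K+41$. Add the seeds of Proposition~\ref{prop:finish}, label $G$ at random, and pull the labels back to $\T$.

Since the rule is invariant, the seeds in $\T$ form the preimage of a set $S\subseteq V(G)$. The preimage of $[S]$ is closed, so a vertex $v$ lies in $[S]$ whenever the event of Proposition~\ref{prop:finish} holds at a lift of $v$. Add to $S$ the vertices for which this event fails. The resulting set percolates. Applying Lemma~\ref{lem:transfer} with $Q=d^{5K+8}$ and $h=10K+20$ to bound its expected size, we get
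\begin{equation}\label{eq:final}
m(G,r)\le\big(\eta+\rho/\log^2d+3d^{-3}\big)n=(\eta+o(\theta))n .
\end{equation}

Let $x_0=\log^{-2}d$. We obtain a stage $0$ of level $x_0$ and cost $x_0\rho=o(\theta)$ as follows. The seeds are the ordinary vertices with $U_0$ below a suitable threshold, and the certified arcs are those whose tail is a seed. For part~2, apply Proposition~\ref{prop:round} once, to pass from $x_0$ to $3$. Then $K=1$, and $\eta=O(\theta\log\log d)$ because $\varphi(x_0)=O(\log\log d)$.

For part~1, let $\delta$ be the reciprocal of a large integer. We apply Proposition~\ref{prop:round} along a sequence of levels. A step from $x$ to $x'$ costs at most $(x'-x)\varphi(x)$ units, where one unit is $(1+2\eps)\rho/((1-\eps)r\log\omega)$.

First put $x_{i+1}=\min\{\delta,\log^{-2}(1/x_i)\}$ until the level $\delta$ is reached. This takes at most $\log^*d+O(1)$ steps. The step from $x_i$ costs at most $rx_{i+1}\log(1/x_i)\le r\sqrt{x_{i+1}}$ units. We have $x_{i+1}\ge4x_i$ except possibly in the last step, so these steps cost at most $3r\sqrt\delta$ units in total.

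Next go from $\delta$ to $1$ in steps of size $\delta$. As $\varphi$ is nonincreasing, this costs at most $\int_0^1\varphi(x)\,dx=(r-1)^2/r+\eps$ units. Finally go from $1$ to $3$, which costs at most $2\eps$ units.

The number of steps is $K\le\log^*d+O(1)$, so $20K+41\le25\log^*d$ for large $d$. Since $\eps$ and $\delta$ can be taken arbitrarily small, part~1 follows from \eqref{eq:integral} and \eqref{eq:final}.
\end{proof}

\section{Concluding remarks}
We do not know whether a constant girth suffices in part~1 of Theorem~\ref{thm:girth}. The factor $\log^*d$ comes only from the steps between the levels $x_0$ and $\delta$. For $r=2$ the girth would have to exceed $6$, since the incidence graph of a projective plane has fewer than $2d^2$ vertices and needs at least two seeds. Our proofs also require $r$ to be fixed.

The graphs showing that Theorem~\ref{thm:girth} is sharp are random, and it would be interesting to have explicit ones. The polynomial method of~\cite{HHQ} is a natural tool for this. It associates a space $W^r_{G,c}$ of tuples of polynomials with each proper edge colouring $c$ of $G$, and shows that $\dim W^r_{G,c}\le m_e(G,r)$. By \eqref{eq:bond} and Theorem~\ref{thm:girth}, this dimension is at most $(1+o(1))r\theta n$ for every colouring of every $d$-regular graph of girth at least $25\log^*d$. We do not know whether any such colouring comes close to this bound.

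\end{document}
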